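# Absence of superfluid and supersolid ground states for hard core bosons with strong anisotropic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard core bosons on the square lattice, with different interactions along the two axes, are studied analytically. We prove that a sufficiently strong attraction along one axis excludes ground state superfluidity at every chemical potential, and Bose condensation at every filling, whatever the interaction along the other axis. The one-body density matrix decays exponentially, and the density has long-range order along the attractive direction. At half filling the same holds for strong repulsion along one axis, including at the boundary between the checkerboard and stripe crystals. No supersolid exists in these regimes.

## 1. Introduction

Whether a lattice Bose system can be crystalline and superfluid at once is an old question [1]. For hard core bosons on the square lattice with nearest-neighbor repulsion, simulations indicate that it cannot, because the doped crystal phase separates [2]. Making the hopping or the repulsion anisotropic does not appear to change this [3].

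Dipolar atoms and molecules in optical lattices can also repel along one direction and attract along another. Nguyen and Boninsegni [4] simulated the nearest-neighbor version of this problem on lattices of up to $32\times32$ sites. They found a superfluid, checkerboard and stripe crystals at half filling, and no supersolid. Next-nearest-neighbor interactions were considered in Ref. [5].

With a dipolar tail, Ohgoe, Suzuki and Kawashima [6] found many stripe plateaus at small hopping. They argued heuristically against a supersolid, but could not determine the thermodynamic limit in that region. Recently Zhang found a family of stripe solids and no supersolid for hard core particles with a sign-changing tail [7], while reporting a supersolid when double occupancy is allowed [8].

Rigorous results have a narrower scope. Quantum Pirogov–Sinai theory treats finitely many periodic classical ground states [9], or finitely many selected by a fixed order of perturbation theory [10]. Exponential decay of the one-body density matrix is known inside commensurate insulating phases [11].

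These methods do not settle the present problem. At the edge of the stripe crystal, where doping occurs, the number of classical ground states grows exponentially with the linear size. The same is true at the checkerboard–stripe boundary. Quantum fluctuations can lift such a degeneracy at arbitrarily high orders [12]. Column order in the presence of a similar degeneracy was recently proved for the quantum compass model [13], where the competing states are related by symmetry. Here they are not.

We prove that, at strong coupling, there is no supersolid in either situation. The proof does not require knowing which crystal is selected, and it is uniform in the transverse interaction. For strong attraction it also shows that the superfluid itself disappears, so the attractive and repulsive sectors are less alike than the simulations of Ref. [4] suggest.

The closest earlier method is the theory of classical stratified phases of Holický and Zahradník [14]. From it and from Ref. [15] we take the idea of summing out stable defects and charging unstable ones to an excess free energy. We combine it with multiscale counting in the style of Refs. [16], and with a chessboard estimate [17] in the time direction only. All the estimates needed are proved below.

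Section 2 introduces the model and its world-line representation. Section 3 contains the results and their proofs, and Section 4 discusses their scope.

## 2. Model and Methodology

We consider hard core bosons on a periodic $L\times L$ lattice, with $L$ even, $t>0$ and

$$
\hat H=-t\sum_{\langle \mathbf r\mathbf r'\rangle}(\hat a^\dagger_{\mathbf r}\hat a_{\mathbf r'}+h.c.)
+\sum_{\mathbf r}\left(V_x\hat n_{\mathbf r}\hat n_{\mathbf r+\hat{\mathbf x}}+V_y\hat n_{\mathbf r}\hat n_{\mathbf r+\hat{\mathbf y}}\right)
+V'\!\!\sum_{\langle\langle \mathbf r\mathbf r'\rangle\rangle}\!\!\hat n_{\mathbf r}\hat n_{\mathbf r'}-\mu\sum_{\mathbf r}\hat n_{\mathbf r}. \tag{1}
$$

The model of Ref. [4] has $V_x=V$, $V_y=\lambda V$ and $V'=0$. Particle–hole symmetry holds at $\mu_0=V_x+V_y+2V'$. For a large constant $C$, we assume one of the conditions

$$
\text{(I)}\quad -V_y-2|V'|\ge Ct,\qquad\qquad \text{(II)}\quad V_y-|\mu-\mu_0|-2|V'|\ge Ct .
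$$

In both cases $V_x$ is arbitrary, and in case (I) so is $\mu$. The two axes may be interchanged.

We use the diagnostics of Ref. [4]. The superfluid density $\rho_S$ is proportional to $\langle\mathbf W^2\rangle/(\beta t)$, where $\mathbf W$ is the winding number [18] and $\beta=1/T$. The structure factor is $S(\mathbf Q)=L^{-4}\langle|\sum_{\mathbf r}\hat n_{\mathbf r}e^{i\mathbf Q\cdot\mathbf r}|^2\rangle$. We also use the filling $\hat\rho=L^{-2}\sum\hat n_{\mathbf r}$ and the condensate density $n_0=L^{-4}\sum_{\mathbf r,\mathbf r'}\langle\hat a^\dagger_{\mathbf r}\hat a_{\mathbf r'}\rangle$. Distances are measured in the periodic maximum norm.

**Chains and kinks.** Put $s_{\mathbf r}=2n_{\mathbf r}-1$ in case (I), and $s_{\mathbf r}=(-1)^y(2n_{\mathbf r}-1)$ in case (II). A *chain* is a line of fixed $x$. A *kink* is a bond of a chain whose two spins differ. Up to a constant, the diagonal part of (1) is

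$$
\sum_yF_0(s_{\cdot\,y})+K(s),\qquad K(s)\ge \tfrac12Ct\times(\text{number of kinks}). \tag{2}
$$

Here $F_0$ is a nearest-neighbor energy of one row. $K$ is a sum of bond and plaquette terms, each vanishing unless it contains a kink, and is invariant under $y\to y+2$.

To obtain (2), write the energy in terms of $n-\frac12$. The $V_y$ term gives $|V_y|/2$ per kink. In case (I) the term containing $\mu-\mu_0$ goes into $F_0$. In case (II) we share it among the chain bonds, where it gives $\pm(\mu-\mu_0)/2$ on a kink and zero otherwise. For a plaquette with chain bonds $(1,1')$ and $(2,2')$ we use

$$
s_1s_{2'}+s_{1'}s_2=s_1s_2+s_{1'}s_{2'}-(s_1-s_{1'})(s_2-s_{2'}).
$$

The first two terms go into $F_0$. The last lowers the energy by at most $|V'|$ per kink.

**World lines.** It is useful to allow an additional term $-h\hat G$, with $\hat G=\sum_{\mathbf r}(\hat a_{\mathbf r}+\hat a^\dagger_{\mathbf r})$ and $0\le h\le t$. We assume $T\le t/L$, which includes the temperatures used for ground state estimates in Ref. [4].

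Let $b$ be large and set $C=4be^b$. Choose an even integer $M\in[\beta te^b,2\beta te^b]$, and take $\beta/M$ as the unit of time. In these units $h\le t\le e^{-b}$, each kink costs at least $b$, and $M\ge L$.

A *history* $\sigma$ is a periodic, piecewise constant spin trajectory. Its *events* are hops, and single flips caused by $h$. Denote by $\sigma_{y\tau}\in\{\pm1\}^L$ its row $y$ at time $\tau$. The Dyson expansion gives

$$
Z=\int\nu(d\sigma)\,\exp\Big[-\sum_y\int_0^Md\tau\,F_0(\sigma_{y\tau})\Big]. \tag{3}
$$

The positive measure $\nu$ carries a factor $t\,d\tau$ per hop, $h\,d\tau$ per flip, and $\exp(-\int K\,d\tau)$. A pattern $\omega\in\{\pm1\}^L$ will also denote the *flat* history whose rows all equal $\omega$.

A *cell* $(x,y,m)$ is a site during the time slab $[m,m+1)$. It is *bad* if, during that slab, the site takes part in an event or belongs to a kink. Otherwise it is *good*. Good cells that are adjacent in $y$ or in time carry the same spin. We write $B(\sigma)$ for the set of bad cells, and $Q(u,d)$ for the cube of cells within distance $d$ of $u$.

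For any set $B$ of cells,

$$
\nu\{\sigma:B(\sigma)=B\}\le 2^L\,\big(2e^{3-b/6}\big)^{|B|}. \tag{4}
$$

Indeed, suppose there are $n$ events, and $n'$ pairs of a bond and a slab with a kink lasting the whole slab. Then $|B|\le6n+2n'$, so the weight is at most $e^{-b(n+n')}\le e^{-b|B|/6}$. The history is fixed by one initial spin per chain, the initial kinks and the events. These contribute at most $2^L$, $2^{|B|}$ and $\sum_n(3|B|)^n/n!$, respectively. The factor $2^L$ is absent if the configuration at one time is prescribed.

## 3. Results

**Theorem.** *For every $0<\eta<1/2$ there are constants $C$ and $L_0$, depending only on $\eta$, with the following property. Assume (I) or (II), $h=0$, $L\ge L_0$ and $T\le t/L$. Then:*

1. *For all $\mathbf r\ne\mathbf r'$,*
$$0\le\langle\hat a^\dagger_{\mathbf r}\hat a_{\mathbf r'}\rangle\le\eta^{|\mathbf r-\mathbf r'|-1}.$$
2. *$\langle\mathbf W^2\rangle\le(\beta t)^3\eta^L$. In particular, $\rho_S$ vanishes exponentially with $L$ at $T=t/L$.*
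3. *$\langle s_{\mathbf r}s_{\mathbf r'}\rangle\ge1-\eta$ for any two sites of the same chain. Consequently*
$$\sum_{q\neq0}S(q,0)\ge\langle\hat\rho(1-\hat\rho)\rangle-\frac\eta4\ \ \text{in case (I)},\qquad \sum_qS(q,\pi)\ge\frac{1-\eta}4\ \ \text{in case (II)}.$$

*Statements 1 and 3 also hold in the limit $T\to0$ at fixed $L$.*

The first sum in statement 3 is the stripe order parameter used in Ref. [7]. The next statement also covers fillings that lie inside a density jump.

**Corollary.** *Under (I), $n_0\to0$ as $L\to\infty$ for every sequence of ground states at fixed particle number whose filling tends to any $\rho\in(0,1)$. The same holds for $\rho=1/2$ if $V_y-2|V'|\ge Ct$.*

Both results follow from one estimate.

**Proposition.** *For every $p\in(0,1)$, the following holds if $b$ is large enough. Let $A$ be any set of cells, and let $\hat O$ have nonnegative matrix elements in the occupation basis, with $\|\hat O\|\le1$. Then histories in which all cells of $A$ are bad contribute at most $p^{|A|}$ to $\langle\hat O\rangle$.*

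The bound (4) alone does not imply this. A ring of kinks changes the row pattern over its whole interior, and may thereby gain an energy proportional to its area. Sections 3.1–3.5 prove the Proposition. Section 3.6 deduces the Theorem and the Corollary.

We set

$$
D_k=500^k,\qquad \kappa_k=(3/2)^k\kappa,\qquad \epsilon_k=e^{-\kappa_k/8},
$$

and let $k_*$ be the largest $k$ with $D_k\le L$. The letter $c$ denotes numerical constants independent of all parameters, including $\kappa$. We first fix $\kappa$ large. We then define $\theta$ by $p=e^{3-\theta}$, and choose $b$ so that the bracket in (4) is at most $e^{-(\kappa+\theta+1)}$.

### 3.1. Islands

Let $k<k_*$ and $D=D_k$. A *$k$-island* of $\sigma$ is a nonempty subset of $B(\sigma)$ of diameter at most $D$, at distance greater than $100D$ from all other bad cells. Distinct $k$-islands are disjoint. The *root* $u$ of an island is its lexicographically first cell in local coordinates. These exist because $500D\le L\le M$.

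In each plane of fixed $x$, the part of $Q(u,100D)$ outside $Q(u,D)$ is connected and good, so it carries a single spin $\omega_x$. The values $\omega_x$ with $|x-u_x|\le3D$ form the *background* of the island. To *erase* the island, replace $\sigma$ by $\omega$ in $Q(u,D)$. This removes exactly that island from the bad set.

Conversely, extend the background $\omega$ to all $x$ in any way. A *defect* $\gamma$ at $(k,u,\omega)$ is a history equal to $\omega$ outside $Q(u,D)$, whose bad set has root $u$ and diameter at most $D$. It can be inserted into $\sigma$ if $\sigma=\omega$ on $Q(u,3D)$ and $\mathrm{dist}(B(\gamma),B(\sigma))>100D$. This condition involves $\sigma$ only in $Q_{k,u}=Q(u,102D)$.

Call the resulting history $\sigma+\gamma$. Insertion multiplies the weight in (3) by

$$
w(d\gamma)=\nu(d\gamma)\exp\Big\{-\sum_y\int d\tau\,[F_0(\gamma_{y\tau})-F_0(\omega)]\Big\},
$$

which does not depend on the extension of $\omega$.

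For $j\le k$, the $j$-islands of $\sigma+\gamma$ are exactly those of $\sigma$ and those of $\gamma$, with unchanged backgrounds. This holds because the two bad sets are more than $100D$ apart, and a background can be read within distance $3D_j$ of its root.

Each triple $(k,u,\omega)$ will be declared *stable* or *unstable*, and islands inherit this label. Let $\Omega_k$ be the set of histories with no stable $j$-island for any $j<k$. By the last paragraph, $\sigma+\gamma\in\Omega_k$ if and only if both $\sigma$ and $\gamma$ are in $\Omega_k$. Moreover, erasing all stable $k$-islands maps $\Omega_k$ onto $\Omega_{k+1}$, and the order of erasure does not matter.

### 3.2. Summing out stable islands

We show by induction that, after erasure at all scales below $k$, the induced weight on $\Omega_k$ is the weight in (3) times $e^{\Psi_k}$. Here $\Psi_0=0$ and $\Psi_k=\sum_X\psi_X$, and the terms have three properties:

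- Each $\psi_X$ is defined on all histories, and depends only on the history in $X$. The set $X$ is a union of cubes $Q_{j,v}$ with $j<k$. Several terms may share the same $X$.
- The family is covariant under the group $\mathcal G$ generated by $y\to y+2$ and $m\to m+1$.
- In the supremum norm,

$$
\sup_z\sum_{X\ni z}\|\psi_X\|\,(1+\operatorname{diam}X)^4\le\delta,\qquad \delta=c\sum_{j\ge0}D_j^7\epsilon_j. \tag{5}
$$

Note that $\delta\to0$ as $\kappa\to\infty$. Given $\Psi_k$, put

$$\Delta(\gamma)=\sum_{X\subset Q(u,3D)}[\psi_X(\gamma)-\psi_X(\omega)].$$

We call $(k,u,\omega)$ *stable* if its defects satisfy

$$
\int_{\gamma\in\Omega_k}w(d\gamma)\,e^{\Delta(\gamma)+\theta|B(\gamma)|}\le\epsilon_k. \tag{6}
$$

This condition depends on $\omega$ only through the background, and is $\mathcal G$-invariant.

We now erase the stable $k$-islands one root at a time. Call an existing term *far* if $X$ meets $Q(u,D)$ but is not contained in $Q(u,3D)$. Such a term has $\operatorname{diam}X\ge2D$. Treating the root $u$ adds $\ln(1+R)$ to $\Psi$, where

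$$
R(\sigma)=\int w(d\gamma)\,e^{\Delta(\gamma)}\exp\sum_{X\ \rm far}[\psi_X(\sigma+\gamma)-\psi_X(\sigma)]. \tag{7}
$$

The integral runs over the defects in $\Omega_k$, with stable background, that can be inserted into $\sigma$. Terms created earlier at the same scale do not fit in $Q(u,3D)$, so they do not alter $\Delta$.

Expand the last exponential and the logarithm in power series. Each new term is supported on $X=Q_{k,u}\cup X_1\cup\dots\cup X_n$ with all $X_i$ far. Hence

$$
1+\operatorname{diam}X\le205D\prod_i(\operatorname{diam}X_i/D).
$$

To control these terms we strengthen the norm, in the spirit of Ref. [19]. Let $g(X)=\prod(1+\sqrt{\epsilon_j})$, where the product runs over all pairs $(j,v)$ not yet treated such that $Q_{j,v}$ meets $X$. Then $g(X\cup X')\le g(X)g(X')$. Since only scales $j\ge k$ remain,

$$g(Q_{k,u})\le\exp\Big(c\sum_{j\ge k}D_j^3\sqrt{\epsilon_j}\Big)\le2.$$

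Let $\|\psi\|_z$ be the sum in (5) with the extra factor $g(X)$. We claim that $\|\psi\|_z\le\delta$ at every step.

Evaluate $g$ after $(k,u)$ has been treated, and put

$$
\xi=\sum_{X\ \rm far}2\|\psi_X\|\,(\operatorname{diam}X/D)^4g(X)\le54\delta\le1.
$$

Here we used $|Q(u,D)|\le27D^3$. Let $\xi_z$ be the part of this sum with $X\ni z$. By (6), the series for $\ln(1+R)$ is majorized term by term by that of $\Phi(\xi)=-\ln(1-\epsilon_ke^\xi)$. The new terms therefore have total weighted norm at most

$$2(205D)^4\,\Phi(\xi)\le cD^4\epsilon_k.$$

If $z\notin Q_{k,u}$, the new terms containing $z$ contribute at most

$$2(205D)^4[\Phi(\xi)-\Phi(\xi-\xi_z)]\le cD^4\epsilon_k\xi_z.$$

Meanwhile every far term loses one factor from $g$, which lowers $\|\psi\|_z$ by at least $\frac12\sqrt{\epsilon_k}D^4\xi_z$. For large $\kappa$ this decrease dominates.

Thus $\|\psi\|_z$ can grow only when $z\in Q_{k,u}$. This happens for at most $cD^3$ roots, each adding at most $cD^4\epsilon_k$. Summing over scales proves the claim, and hence (5).

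A term created at $u$ and containing $z$ has diameter at least $|z-u|$. Since $\sum_u(1+|z-u|)^{-4}\le c$ in three dimensions, we also obtain

$$
\sup_z\sum_{X\ni z,\ \text{created at scale }k}\|\psi_X\|\le cD_k^4\epsilon_k. \tag{8}
$$

When all roots have been treated, the induced weight on $\Omega_{k+1}$ is $\mathcal G$-invariant, because it does not depend on the order of erasure. We may therefore average the new terms over $\mathcal G$. At this point $g$ is also invariant, so the bounds are preserved. This completes the induction.

### 3.3. Effective row energy

Define $F_k(\omega)=F_0(\omega)-\Psi_k(\omega)/(LM)$. For every history $\sigma$ we claim that

$$
\Big|\Psi_k(\sigma)-\frac1{LM}\sum_y\int d\tau\,\Psi_k(\sigma_{y\tau})\Big|\le|B(\sigma)|. \tag{9}
$$

Choose uniformly a pair of $y$-adjacent cells in $X$, and then one of its two members. Let $\alpha_X(y,m)$ be the probability that this cell lies in row $(y,m)$. Even and odd $y$ each receive total weight $1/2$. By covariance, $\sum_X\alpha_X(y,m)\psi_X(\omega)=\Psi_k(\omega)/(LM)$ for every row. The difference in (9) is therefore

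$$
\sum_X\sum_y\int d\tau\,\alpha_X(y,\lfloor\tau\rfloor)\,[\psi_X(\sigma)-\psi_X(\sigma_{y\tau})].
$$

If no bad cell lies within distance $\operatorname{diam}X$ of $X$, then $\sigma$ is flat on a cube containing $X$, and the term vanishes. By (5), the remaining terms sum to at most $2\delta|B(\sigma)|\sum_z(1+|z|)^{-4}$. This proves (9).

Next, let $j\le k$, and let $\omega$ and $\omega'$ differ on at most $5D_j$ chains. By (8), for large $\kappa$,

$$
|(F_k-F_j)(\omega)-(F_k-F_j)(\omega')|\le cD_j\sum_{i\ge j}D_i^4\epsilon_i\le D_j^{-2}. \tag{10}
$$

### 3.4. Unstable islands cost energy

**Lemma 1.** *Let $(k,u,\omega)$ be unstable. For every extension of $\omega$, some change of the spins with $|x-u_x|\le2D_k$ lowers $F_k(\omega)$ by at least $\kappa_k/(100D_k^2)$.*

*Proof.* Assume the statement at all scales $j<k$. We carry out one counting argument in two settings. The second will be used in Section 3.5.

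- *Local setting.* The history $\sigma\in\Omega_k$ is a defect at $(k,u,\omega)$. The set $\Gamma$ consists of the rows meeting $Q(u,2D_k)$. The number $f$ is the minimum of $F_k$ over patterns equal to $\omega$ for $|x-u_x|>2D_k$.
- *Global setting.* Here $k=k_*$ and $\sigma\in\Omega_{k_*}$ is arbitrary. The set $\Gamma$ consists of all rows, and $f=\min F_{k_*}$.

In both settings put

$$
Y(\sigma)=\kappa|B(\sigma)|+\int_\Gamma[F_k(\sigma_{y\tau})-f],
$$

where $\int_\Gamma$ includes the sum over $y$. The integrand is nonnegative.

Let $U_j$ be the number of $j$-islands of $\sigma$, for $j<k$. All of them are unstable. For each, consider the rows whose $(y,m)$-distance from its root lies in $(D_j,25D_j]$. There are at least $2400D_j^2$ such rows. They lie in $\Gamma$, and the pattern on each extends the background of the island.

If two $j$-islands share one of these rows, their roots are more than $100D_j$ apart in $x$. We can therefore improve the row for each island in turn, without altering the other backgrounds. The improved patterns remain in the class defining $f$. By the induction hypothesis and (10), each improvement lowers $F_k$ by at least $\kappa_j/(200D_j^2)$. Integrating over rows gives

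$$
Y\ge12\,\kappa_jU_j\qquad(j<k). \tag{11}
$$

Let $N_j$ be the largest number of bad cells with mutual distances greater than $D_j/2$. Thus $N_0=|B(\sigma)|$. Take a set realizing $N_{j+1}$. For each of its points $z$, either $B(\sigma)\cap Q(z,D_j/2)$ is a $j$-island, or there is a bad cell $z'$ with $D_j/2<|z-z'|\le101D_j$. The points $z$ are more than $250D_j$ apart, so all the points $z$ and $z'$ are more than $D_j/2$ apart. Hence

$$N_{j+1}\le\tfrac12(N_j+U_j).$$

Together with (11), this gives $N_j\le Y/\kappa_j$ for all $j\le k$, by induction on $j$. Since $\sum_j\kappa_j^{-1}\le3/\kappa$,

$$
Y\ge\frac{\kappa_k}2N_k+\frac\kappa6\sum_{j=0}^kN_j. \tag{12}
$$

To count the possible bad sets, divide the cells into nested blocks of sides $D_j$, shorter at the seams of the torus. At most $27N_j$ blocks of level $j$ contain a bad cell.

Given the occupied blocks of level $k$, generate a random set as follows. In each occupied block choose uniformly a nonempty subset of its at most $500^3$ sub-blocks, and continue down to level zero. For large $\kappa$, a given bad set is produced with probability at least

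$$2^{-27\cdot500^3\sum_jN_j}\ge e^{-(\kappa/6)\sum_jN_j}.$$

The second term of (12) therefore pays for the sum over all bad sets with given occupied blocks of level $k$.

In the local setting $N_k\ge1$, and there are at most $c$ choices of those blocks. In the global setting each occupied block carries a factor $e^{-\kappa_{k_*}/54}$. Hence

$$
\sum_B\ \sup_{\sigma:\,B(\sigma)=B}e^{-Y(\sigma)}\le
\begin{cases}
c\,e^{-\kappa_k/2}&\text{(local)},\\[2pt]
(1+e^{-\kappa_{k_*}/54})^{L^2M}\le e^M&\text{(global)}.
\end{cases}\tag{13}
$$

The last inequality holds for large $\kappa$ because $L<500^{k_*+1}$.

Finally, in the local setting, (5) bounds the far terms and gives $\Delta(\gamma)\le\Psi_k(\gamma)-\Psi_k(\omega)+1$. Use (9), then (4) without the factor $2^L$, and then (13). Since $\Gamma$ has at most $25D_k^2$ rows, the integral in (6) is at most

$$
c\,\exp\{25D_k^2[F_k(\omega)-f]-\kappa_k/2\}.
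$$

If it exceeds $e^{-\kappa_k/8}$, then $25D_k^2[F_k(\omega)-f]\ge\kappa_k/4$ for large $\kappa$. This is the statement at scale $k$. The case $k=0$ uses no hypothesis. ∎

### 3.5. Proof of the Proposition

Let $\sigma_*\in\Omega_{k_*}$ be the history left after all erasures. A flat history minimizing $F_{k_*}$ has induced weight $e^{-LMf}$, so $Z\ge e^{-LMf}$. Equations (4), (9) and the global case of (13) then give

$$
\langle e^{\theta|B(\sigma_*)|}\rangle\le2^Le^M\le e^{2M}.
$$

Let $A$ be a set of cells, and undo the erasures in reverse order. Condition on the history obtained after treating $(k,u)$. By (6) and (7), undoing that step multiplies the expectation of $e^{\theta|B\cap A|}$ by at most $1+e\,\epsilon_k$. The factor is $1$ if $Q(u,D_k)$ misses $A$. Since $\sum_k27e\,D_k^3\epsilon_k\le1$ for large $\kappa$,

$$
\langle e^{\theta|B(\sigma)\cap A|}\rangle\le e^{2M+|A|}. \tag{14}
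$$

It remains to remove the prefactor $e^{2M}$. Let $\Lambda$ be a nonempty set of sites, and apply (14) to the $M|\Lambda|$ cells above $\Lambda$. They are all bad with probability at most $e^{(3-\theta)M|\Lambda|}=p^{M|\Lambda|}$.

Let $\mathcal T_\Lambda$ be the propagator over one slab, restricted to trajectories for which every site of $\Lambda$ is bad. By time reversal it is a real symmetric matrix. We have just shown that

$$\operatorname{Tr}\mathcal T_\Lambda^M\le p^{M|\Lambda|}Z,$$

and this also holds for empty $\Lambda$. As $M$ is even, the Schatten norm satisfies $\|\mathcal T_\Lambda\|_M\le p^{|\Lambda|}Z^{1/M}$.

Now let $A$ be arbitrary, with time slices $\Lambda_0,\dots,\Lambda_{M-1}$. Hölder's inequality for traces gives

$$
Z^{-1}\operatorname{Tr}\big(\hat O\,\mathcal T_{\Lambda_{M-1}}\cdots\mathcal T_{\Lambda_0}\big)\le p^{|A|}.\qquad∎
$$

### 3.6. Proof of the Theorem and the Corollary

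Choose $p$ with $26\sqrt p\le\eta^5$, and put $\ell=L/2-1$. Inserted creation or annihilation operators act at the start of slab $0$.

Call a cell *marked* if it is bad or carries an insertion. A *cluster* is a connected component of marked cells, where each cell has 26 neighbors. A cluster is *small* if it fits in a cube of radius $\ell-1$. A cluster that is not small reaches distance $\ell$ from each of its cells.

The next lemma says that small clusters carry no charge. It is the world-line form of the observation that a crystal cannot be superfluid without free vacancies or interstitials [20].

**Lemma 2.** *(a) The events and insertions in a small cluster produce no net change of occupation at any site. (b) At any time, a small cluster contains an even number of kinks on each chain.*

*Proof.* Fix a chain. Let $q_y(\tau)$ be the change of $s_y$ caused by the cluster up to time $\tau$, counted from a time before the cluster begins.

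For the bond $(y,y+1)$, call a slab *active* if one of its two cells belongs to the cluster. In an active slab, every change of these two spins belongs to the cluster. In the slabs just before and just after a run of active slabs, both cells are unmarked, so $s_{y+1}=s_y$.

Hence $q_{y+1}-q_y$ equals $s_{y+1}-s_y$ in active slabs, and vanishes otherwise. Also $q_y=0$ for $y$ outside the enclosing cube. Taking $\tau$ after the cluster ends gives (a). Summing over $y$ gives (b). ∎

**Statement 1.** Nonnegativity follows from (3). Let $d=|\mathbf r-\mathbf r'|\ge2$, since the bound is trivial for $d=1$.

Suppose the cluster of the insertion at $\mathbf r$ stayed within distance $d-2$ of it. It would then be small and would not contain the other insertion. Hops conserve particle number, so the cluster would create one particle, contradicting Lemma 2(a).

A self-avoiding path of $d-1$ bad cells therefore starts next to the insertion. There are at most $26^{d-1}$ such paths. The Proposition gives the bound $(26p)^{d-1}\le\eta^{d-1}$.

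**Statement 2.** The total displacement of the hops in a small cluster is the sum, over sites, of position times net change of occupation. It vanishes by Lemma 2(a). So $\mathbf W\ne0$ requires a cluster that is not small, which has probability at most $L^2M(26p)^\ell$.

Moreover, $|\mathbf W|$ is at most the number of hops. The hopping operator has norm at most $2tL^2$. By Hölder's inequality, the $j$-th factorial moment of the number of hops is therefore at most $(2\beta tL^2)^j$. The Cauchy–Schwarz inequality gives

$$
\langle\mathbf W^2\rangle\le c\,(\beta tL^2)^2\,[L^2M(26p)^\ell]^{1/2}.
$$

Since $M\le2e^b\beta t$ and $26p\le\eta^5$, this is at most $(\beta t)^3\eta^L$ for $L\ge L_0$.

**Statement 3.** If $s_{\mathbf r}\ne s_{\mathbf r'}$ at time zero, the shorter arc of the chain between the two sites contains an odd number of kinks. By Lemma 2(b), one of them lies in a cluster that either is not small, or contains a time-zero kink of the same chain off the arc.

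Take a cell of the first kink, at distance $d\le L/4$ from the nearer end of the arc. In either case a path of $d+1$ bad cells starts there. Hence

$$
\Pr(s_{\mathbf r}\ne s_{\mathbf r'})\le2\sum_{d\ge0}p\,(26p)^d\le4p\le\eta/2.
$$

Let $\bar s_x$ be the mean spin of chain $x$, so that $\langle\bar s_x^2\rangle\ge1-\eta$. By Parseval's identity, in case (I),

$$\sum_qS(q,0)=\langle\hat\rho\rangle-\frac1{4L}\sum_x\langle1-\bar s_x^2\rangle,\qquad S(0,0)=\langle\hat\rho^2\rangle.$$

In case (II), $\sum_qS(q,\pi)=\frac1{4L}\sum_x\langle\bar s_x^2\rangle$. The stated bounds follow. Statements 1 and 3 are uniform in $T$, so they survive the limit $T\to0$. ∎

**Proof of the Corollary.** Take $h>0$ and insert one operator $\hat a^\dagger_{\mathbf r}$. By Lemma 2(a), its cluster either is not small or contains a flip.

Consider a path of $d\ge0$ steps from the insertion, through bad cells, to a cell containing a flip. Its contribution is at most $p^d$ by the Proposition. It is also at most $h\le h/t$, by Hölder's inequality applied to the flip. It is therefore at most $p^{d/2}\sqrt{h/t}$. Summing over paths,

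$$\langle\hat a^\dagger_{\mathbf r}\rangle\le2\sqrt{h/t}+2^{-\ell}.$$

Integrate the free energy over $h$ and let $T\to0$. The lowest eigenvalue $E(h)$ of $\hat H-h\hat G$ then obeys

$$
E(h)\ge E(0)-2hL^2\big(2\sqrt{h/t}+2^{-\ell}\big). \tag{15}
$$

The canonical ground state energy per site converges to a convex function of $\rho$, whose Legendre transform is the grand canonical one [21]. We can therefore choose $\mu$ so that the given states $\varphi$ have energy $E(0)+o(L^2)$. Condition (I) allows every $\mu$. At $\rho=1/2$ we may take $\mu=\mu_0$ by symmetry, which is allowed by (II).

Suppose $n_0\ge\zeta>0$ along a subsequence. Then $\|\hat G\varphi\|^2\ge\zeta L^4$. Following Ref. [22], use the trial state

$$\frac1{\sqrt2}\Big(\varphi+\frac{\hat G\varphi}{\|\hat G\varphi\|}\Big).$$

Its expectation of $\hat G$ is $\|\hat G\varphi\|$, because odd moments of $\hat G$ vanish in $\varphi$. Its expectation of $\hat H$ differs from that of $\varphi$ by

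$$\frac{\langle[\hat G,[\hat H,\hat G]]\rangle}{4\langle\hat G^2\rangle}=O(L^{-2}).$$

Thus $E(h)\le E(0)-h\sqrt\zeta L^2+o(L^2)$. Comparison with (15) gives $\zeta\le16h/t$ for every small $h$, a contradiction. ∎

## 4. Conclusions

For the nearest-neighbor model of Ref. [4], we have established the absence of a supersolid ground state in two unbounded regions:

- **Strong attraction, $\lambda V\le-Ct$.** There is no condensate at any filling, commensurate or not, and no superfluid response at any chemical potential. This holds for every transverse interaction. Doping the stripe crystal, which yields a superfluid in the simulations at $V=3t$ and $\lambda=-1$, no longer does so at strong coupling.
- **Half filling, $\max(|V|,|\lambda V|)\ge Ct$.** This is the whole plane of couplings outside a bounded square. It includes the checkerboard–stripe boundary, where no superfluid or supersolid window can intervene, however narrow.

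Both conclusions persist with next-nearest-neighbor interactions, within conditions (I) and (II).

For $V'=0$, condition (I) is optimal for statement 1 up to the value of $C$. To see this, let $V_x,V_y>-2t$ and $\mu=-4t$. Then $\hat H$ is a sum over bonds of the nonnegative operators $t(1-\hat P)+(V_{x,y}+2t)\hat n\hat n'$, where $\hat P$ exchanges the two sites. Its only zero modes are the vacuum and the one-particle state of zero momentum. As $T\to0$, the one-body density matrix tends to $1/(2L^2)$ at all distances, so statement 1 fails. The same example shows that (II) needs a restriction on $\mu$.

The constant $C$ is very large, and the proof does not reach the moderate couplings used in simulations. It establishes order along the chains, but does not determine how the chains are arranged. It does not treat $\rho_S$ at fixed positive temperature, the full dipolar tail, or the doping transition of the isotropic checkerboard crystal. In those cases the evidence against a supersolid remains numerical.

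## References

[1] H. Matsuda and T. Tsuneto, Prog. Theor. Phys. Suppl. **46**, 411 (1970); K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973).

[2] G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. **84**, 1599 (2000).

[3] T. Ying et al., *Phase stability in the two dimensional anisotropic boson Hubbard Hamiltonian*, arXiv:1303.0465.

[4] P. H. Nguyen and M. Boninsegni, *Phase diagram of hard core bosons with anisotropic interactions*, arXiv:2204.08648.

[5] H.-K. Wu and W.-L. Tu, arXiv:2006.09861.

[6] T. Ohgoe, T. Suzuki and N. Kawashima, arXiv:1110.2109.

[7] C. Zhang, arXiv:2605.25019.

[8] C. Zhang, arXiv:2608.12867.

[9] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[10] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).

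[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004); see also R. Fernández, J. Fröhlich and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[12] A. B. Harris, C. Micheletti and J. M. Yeomans, Phys. Rev. B **52**, 6684 (1995).

[13] *Long-range column order and spectral quasi-degeneracy in the quantum compass model*, arXiv:2612.25337.

[14] P. Holický and M. Zahradník, *Stratified low temperature phases of stratified spin models: a general Pirogov–Sinai approach*, preprint.

[15] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); P. Gács, J. Stat. Phys. **103**, 45 (2001).

[17] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[18] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[19] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

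[20] N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. **94**, 155302 (2005).

[21] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[22] T. A. Kaplan, P. Horsch and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
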